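# Anderson duality is Gorenstein duality in low degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenlees and Stojanoska proved that Gorenstein duality for a connective commutative ring spectrum $r$ implies Anderson self-duality for $R=r[1/HK]$, where $K=\pi_0r$. They also proved a partial converse. We give shorter proofs of both results. The first comes from applying $\mathrm{Hom}(R,-)$ to the cofibre sequence defining $R$, and the second from a single truncation. The same argument shows that Anderson self-duality is Gorenstein duality in sufficiently low degrees.

## 1. Statements

### Setting

Let $r$ be a connective commutative ring spectrum. Assume that $K=\pi_0r$ has injective dimension at most one over itself, so that the Anderson dual $I=K^r$ is defined. Modules, $\mathrm{Hom}$ and $\otimes$ are over $r$, and derived, unless marked otherwise. Write $DM=\mathrm{Hom}(M,I)$, which is $K^M$ in [GS]. By the construction of $I$ there are exact sequences

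$$0\to \mathrm{Ext}^1_K(\pi_{-t-1}M,K)\to \pi_tDM\to \mathrm{Hom}_K(\pi_{-t}M,K)\to 0. \tag{1}$$

In particular $\pi_tI=0$ for $t>0$.

A module is *cellular* if it lies in the localizing subcategory generated by $HK$. A module $N$ is *null* if $\mathrm{Hom}(HK,N)=0$, or equivalently if $\mathrm{Hom}(X,N)=0$ for every cellular $X$. The modules $C=\mathrm{Cell}_{HK}\,r$ and $R=r[1/HK]$ are defined by a cofibre sequence

$$C\xrightarrow{\ \varepsilon\ } r\longrightarrow R\longrightarrow \Sigma C \tag{2}$$

with $C$ cellular and $R$ null. One says that

- $r$ has *Gorenstein duality of shift $a$* if $C\simeq\Sigma^aI$;
- $R$ is *Anderson self-dual of shift $a+1$* if $DR\simeq\Sigma^{-a-1}R$.

Greenlees and Stojanoska work with cellularization being smashing; see [GS, §3.4], in particular the proof of Lemma 3.6. We use only the instance displayed there, that $HK\otimes\varepsilon$ is an equivalence:

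$$HK\otimes R=0. \tag{S}$$

This holds when $HK$ is proxy-small in the sense of [DGI]. Indeed, the null modules are then the right orthogonal of a small module, so they form a localizing subcategory. The module $HK\otimes R$ is built from $R$ and also from $HK$. It is therefore both null and cellular, hence zero.

### Known results

The main theorem of [GS] is the following.

**Theorem 1** ([GS, Proposition 4.1]). *Assume* (S). *If $r$ has Gorenstein duality of shift $a$, then*
$$DR\simeq \Sigma^{-a-1}R.$$
*Furthermore,*

*(i) $I\simeq\Sigma^{-a}C$;*

*(ii) $\varepsilon$ is self-dual: the arrow $D\varepsilon$ is equivalent to $\Sigma^{-a}\varepsilon$.*

The printed statement does not repeat (S), but its proof uses it through [GS, Remark 3.5]. Section 4 shows that the statement is false if (S) is simply dropped.

The partial converse [GS, Lemma 4.3] says that Anderson self-duality of shift $a+1$ implies Gorenstein duality of shift $a$, provided that $a\le-2$, that $\pi_iC=0$ for $i>a$, and that $\pi_aC$ is projective over $K$.

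These results connect the Gorenstein duality of [DGI] with statements such as the self-duality of $Tmf$ in [St]. The proofs in [GS] are the simplest that I know of. The later account [DG, §5] refers back to [GS] for Theorem 1.

### What is new

**The proofs.** The proof of Theorem 1 in [GS] first computes the source and target of $D\varepsilon$. It then identifies this map by the universal property of cellularization, whose verification is left to the reader, and deduces Anderson self-duality from (ii).

Here Anderson self-duality is the single line (4), which does not depend on (ii), and (ii) is the bifunctoriality of $\mathrm{Hom}$. No universal property has to be verified, and no dual module has to be shown cellular or null. For the converse, one truncation replaces the comparison of connective covers and the further universal-property check in [GS].

Two ingredients are not new. The Postnikov argument in Lemma 4 is the one indicated in [GS, Remark 3.5]. The equivalence $\mathrm{Hom}(R,\Sigma C)\simeq R$ is a special case of Greenlees's Warwick duality [Gr]. Both are proved in full below.

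**A stronger converse.** Projectivity is unnecessary when $a\le-3$.

**Theorem 2.** *Let $a\le-2$. Suppose that $R$ is Anderson self-dual of shift $a+1$ and that $\pi_iC=0$ for $i>a$. If $a=-2$, suppose also that $\mathrm{Ext}^1_K(\pi_aC,K)=0$. Then $r$ has Gorenstein duality of shift $a$.*

**An equivalence for every shift.**

**Theorem 3.** *Assume* (S), *and assume that $C$ is bounded above. Then $R$ is Anderson self-dual of shift $a+1$ if and only if $\tau_{\le n}C\simeq\tau_{\le n}\Sigma^aI$ for some integer $n$.*

**The exact scope of Theorem 1.** Section 4 shows that our proof works in every case in which the conclusion of Theorem 1 is true. That section is not used in the proofs of Theorems 1–3.

## 2. Proof of Theorem 1

**Lemma 4.** *Assume* (S). *Then $\mathrm{Hom}(R,M)=0$ for every bounded below module $M$.*

*Proof.* If $M$ has homotopy in a single degree, it is restricted from an $HK$-module. Hence
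$$\mathrm{Hom}(R,M)\simeq\mathrm{Hom}_{HK}(HK\otimes R,M)=0.$$
In general $M$ is the limit of its Postnikov sections, each of which is a finite extension of such modules. ∎

*Proof of Theorem 1.* The definition of (2) and Lemma 4 give

$$\mathrm{Hom}(C,R)=0\qquad\text{and}\qquad\mathrm{Hom}(R,r)=0. \tag{3}$$

The maps in (2) therefore induce equivalences

$$R=\mathrm{Hom}(r,R)\xleftarrow{\ \simeq\ }\mathrm{Hom}(R,R)\xrightarrow{\ \simeq\ }\mathrm{Hom}(R,\Sigma C), \tag{4}$$

since the first arrow has cofibre $\mathrm{Hom}(C,R)$ and the second has fibre $\mathrm{Hom}(R,r)$. As $C\simeq\Sigma^aI$, the last term is $\Sigma^{a+1}DR$. This proves Anderson self-duality.

Part (i) restates the hypothesis. For (ii), apply $\varepsilon$ in both variables of $\mathrm{Hom}$ to get a commutative square

$$
\begin{array}{ccc}
\mathrm{Hom}(r,C)&\xrightarrow{\ \varepsilon^*\ }&\mathrm{Hom}(C,C)\\[2pt]
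{\scriptstyle\varepsilon_*}\big\downarrow&&\big\downarrow{\scriptstyle\varepsilon_*}\\[2pt]
\mathrm{Hom}(r,r)&\xrightarrow{\ \varepsilon^*\ }&\mathrm{Hom}(C,r).
\end{array}
\tag{5}
$$

By (3), the right and bottom arrows are equivalences. So the top arrow, which is $\Sigma^aD\varepsilon$, is equivalent to the left arrow, which is $\varepsilon$. ∎

*Remark.* Regard $R$ as a commutative $r$-algebra. Then the self-duality is an equivalence of $R$-modules. Indeed, the inverse of the first arrow in (4) is the multiplication map $R\to\mathrm{Hom}(R,R)$, and the remaining equivalences have the form $\mathrm{Hom}(R,f)$.

## 3. Proofs of Theorems 2 and 3

The sequence (2) and its dual give cofibre sequences

$$
\begin{array}{ccccc}
\Sigma^{-1}R&\longrightarrow&C&\longrightarrow&r,\\[3pt]
\Sigma^aDR&\longrightarrow&\Sigma^aI&\longrightarrow&\Sigma^aDC.
\end{array}
\tag{6}
$$

Anderson self-duality says that the left terms are equivalent. Gorenstein duality says that the middle terms are equivalent.

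Suppose that the left terms are equivalent and that the right terms have no homotopy in degrees $\le n+1$. The long exact homotopy sequences then give

$$\tau_{\le n}C\simeq\tau_{\le n}\Sigma^{-1}R\simeq\tau_{\le n}\Sigma^aDR\simeq\tau_{\le n}\Sigma^aI. \tag{7}$$

*Proof of Theorem 2.* By (1), $\pi_t\Sigma^aDC$ vanishes for $t\le-2$ and equals $\mathrm{Ext}^1_K(\pi_aC,K)$ for $t=-1$. So (7) holds with $n=a$. Both $C$ and $\Sigma^aI$ are already concentrated in degrees $\le a$, so $C\simeq\Sigma^aI$. ∎

*Proof of Theorem 3.* Suppose that $R$ is Anderson self-dual of shift $a+1$. Since $C$ is bounded above, $DC$ is bounded below by (1). So (7) holds for all sufficiently negative $n$.

Conversely, Lemma 4 gives $\mathrm{Hom}(R,M)\simeq\mathrm{Hom}(R,\tau_{\le n}M)$ for every $M$. If $\tau_{\le n}C\simeq\tau_{\le n}\Sigma^aI$, it follows that
$$\Sigma^{-1}R\simeq\mathrm{Hom}(R,C)\simeq\mathrm{Hom}(R,\Sigma^aI)=\Sigma^aDR.$$
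The first equivalence here is (4), which did not use Gorenstein duality. ∎

## 4. The role of hypothesis (S)

The proof of Theorem 1 used (S) only to obtain $\mathrm{Hom}(R,r)=0$. This vanishing is also necessary, and it is automatic for rings of finite type.

**Proposition 5.** *Suppose that $r$ has Gorenstein duality of shift $a$, but do not assume* (S).

*(a) The conclusions of Theorem 1 all hold if and only if $\mathrm{Hom}(R,r)=0$.*

*(b) They hold if $K$ is Noetherian and every $\pi_ir$ is a finitely generated $K$-module.*

*Proof.* Let $u:r\to\mathrm{Hom}(C,C)$ be the unit. The right arrow of (5) is always an equivalence, and its composite with $u$ is the bottom arrow. Hence the fibre of $u$ is $\mathrm{Hom}(R,r)$.

(a) Sufficiency was proved in Section 2. Conversely, suppose that (ii) holds. Then the $\pi_*r$-algebra $\pi_*\mathrm{Hom}(C,C)$ is free as a module on one class $e$ of degree zero. Write $1=\lambda e$ and $e^2=\mu e$ with $\lambda,\mu\in K$. Then $e=\lambda\mu e$, so $\lambda$ is a unit. Thus $u$ is an equivalence.

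(b) Since $C\simeq\Sigma^aI$, we may identify $u$ with the biduality map $r\to DDr$. By (1) we have $DHK\simeq HK$, so $D$ restricts to $\mathrm{Hom}_{HK}(-,HK)$ on $HK$-modules.

Over a Noetherian ring $K$ of finite self-injective dimension, the map $N\to\mathrm{RHom}_K(\mathrm{RHom}_K(N,K),K)$ is an equivalence for every finitely generated module $N$ [Ha, Proposition V.2.1]. By induction, biduality holds for each $\tau_{\le n}r$.

The cofibre of $u$ is therefore the cofibre of $\tau_{>n}r\to DD\tau_{>n}r$. By (1), this lies in degrees $\ge n$. As $n$ is arbitrary, $u$ is an equivalence. ∎

**Example 6.** *There is a ring $r$ with Gorenstein duality of shift $0$ for which $R$ is not Anderson self-dual of any shift.*

*The ring.* We regard graded-commutative $\mathbb Q$-algebras as differential graded algebras with zero differential, and so as commutative ring spectra. For $n\ge1$ put
$$A_n=\mathbb Q[x_1,\dots,x_n,y]/(y^2),\qquad |x_i|=2,\quad |y|=3n.$$
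Taking products degreewise, let
$$A=\prod_nA_n,\qquad B=A\Big/\bigoplus_nA_n,\qquad r=A\oplus\Sigma^2B,$$
where $r$ is the trivial square-zero extension of $A$. Write $x_i\in A$ for the element whose $n$th coordinate is $x_i$ if $n\ge i$ and zero otherwise.

Here $K=\prod_n\mathbb Q$. If $e_n\in K$ are the coordinate idempotents, then
$$\mathrm{Hom}_K(N,K)=\prod_n\mathrm{Hom}_{\mathbb Q}(e_nN,\mathbb Q) \tag{8}$$
for every $K$-module $N$. This functor is exact, so $K$ is self-injective. Since $e_nr=A_n$, we get $I=\prod_nI_n$, where $I_n$ is the graded $\mathbb Q$-dual of $A_n$.

*Gorenstein duality holds.* The stable Koszul complex of $A_n$, with tensor products over $A_n$, is
$$\bigotimes_{i=1}^n\mathrm{fib}\big(A_n\to A_n[x_i^{-1}]\big)\simeq\Sigma^{-n}A_n/(x_1^\infty,\dots,x_n^\infty)\cong I_n.$$
There is no shift in the last isomorphism, because the top class $y/(x_1\cdots x_n)$ lies in degree $3n-2n-n=0$.

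The cofibre of the resulting map $I_n\to A_n$ is a finite extension of modules on each of which some $x_i$ acts invertibly. These are null over $r$, since $x_i$ acts as zero on $HK$. Taking the product over $n$ gives a map $I\to A$ with null cofibre.

The module $B$ is also null. For each $m$, the sequence $x_1,\dots,x_m$ is regular on $A_n$ for $n\ge m$. It is therefore regular on $B=\mathrm{colim}_j\prod_{n\ge j}A_n$. It annihilates $K$, so the usual induction on $m$ gives $\mathrm{Ext}^s_{\pi_*r}(K,B)=0$ for $s<m$. Hence all these Ext groups vanish. As the differentials are zero, the homotopy groups of $\mathrm{Hom}(HK,B)$ are products of these groups, so they vanish too.

Finally, $I$ is cellular, because it is the colimit of the modules $\tau_{\ge-j}I$, each a finite extension of $HK$-modules. Since $r\to A$ has null fibre, the map $I\to A$ lifts to a map $I\to r$, which again has null cofibre. Thus $C\simeq I$.

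*Anderson self-duality fails.* Since $\pi_2C=0$, the map $\pi_2r\to\pi_2R$ is injective. The class $1\in B$ therefore gives a nonzero element of $\pi_2R$ annihilated by every $e_n$. By (1) and (8), no homotopy group of $DR$ contains such an element. So $R$ is not equivalent to any suspension of $DR$. ∎

In this example $K$ is not Noetherian. I do not know whether there is an example with $K$ a field or $\mathbb Z$. By Proposition 5(b), it could not be of finite type.
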